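\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb C}
\newcommand{\CM}{\mathcal M}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dep}{\operatorname{dep}}

\begin{document}

\title{\Large\bf Sharp Estimates for the Haagerup--Schultz\\
Subspaces of an Operator in a II$_1$-factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove a quantitative form of the theorem of Haagerup and Schultz
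on the spectral subspaces $\CK_T(B)$ of an operator $T$ in a II$_1$-factor. It
holds for every $T$ and involves a single function $D_T(\eps)$, which tends to
$0$ with $\eps$. Up to an exceptional dimension $C\delta^{-2}D_T(\eps)$, the
vectors of $\CK_T(F)$ have local resolvents bounded by $2/\eps$ at distance
$\delta$ from $F$, the subspaces of $\delta$-separated sets make angles of
order at least $\eps$, and the subspaces obey a perturbation bound of order
$\eps^{-2}$. These orders are optimal. Hence $\CK_T(B)$ is always the closure
of the local spectral subspace, and it varies in a Lipschitz manner, in
measure, whenever the Brown measure varies continuously. Moreover,
$\frac2\pi D_T(1/K)$ is asymptotically the least departure from normality that
a similarity of condition number $K$ can achieve.
\end{abstract}

\section{Introduction}

Let $\CM\subseteq B(\CH)$ be a von Neumann algebra with a faithful normal
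tracial state $\tau$. The main case is that of a II$_1$-factor, but matrix
algebras are allowed too. The Brown measure $\mu_T$ of $T\in\CM$ (cf.\
\cite{Br}) is determined by
\[
L_T(\lambda):=\log\Delta(T-\lambda)=\int_\C\log|z-\lambda|\dd\mu_T(z),
\qquad(\lambda\in\C),
\]
where $\Delta(X)=\exp\tau(\log|X|)$ is the Fuglede--Kadison determinant.
Haagerup and Schultz proved in \cite[Theorem~1.1]{HS2} that for every Borel
set $B$ there is a largest closed $T$-invariant subspace $\CK_T(B)$ affiliated
with $\CM$ on which the Brown measure of $T$ is concentrated on $B$. This
subspace is hyperinvariant, its projection $P_T(B)$ has trace $\mu_T(B)$, and
the compression of $T$ to $\CK_T(B)^\bot$ has Brown measure concentrated on
$\C\setminus B$.

That theorem is qualitative. It does not bound the resolvent of $T$ on
$\CK_T(B)$ or the angles between the subspaces, and it says nothing about
subspaces that are only nearly invariant. We shall see that one function
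governs all of this. For $\eps>0$ put
\[
L_{T,\eps}(\lambda)=\tfrac12\tau\big(\log(|T-\lambda|^2+\eps^2)\big),\qquad
\omega_T(\lambda,\eps)=L_{T,\eps}(\lambda)-L_T(\lambda)\geq0,
\]
and, if $T$ is a contraction,
\begin{equation}
D_T(\eps)=\int_\Omega\omega_T(\lambda,\eps)\dd^2\lambda,\qquad
\Omega=\{\lambda\in\C:|\lambda|<3\}.
\end{equation}
Here $\mathrm d^2\lambda$ is area measure. Since $L_T$ is locally integrable,
$D_T(\eps)\searrow0$ as $\eps\searrow0$, for every $T$.

For a non-empty compact set $F$, let $F_\delta=\{\lambda:\dist(\lambda,F)<\delta\}$
and $\ell(F,\delta)=\delta^{-1}\operatorname{area}(F_\delta\setminus F)$. The
latter is the perimeter of $F$ at scale $\delta$. The \emph{local spectrum} of
$\xi\in\CH$ is the complement of the union of the open sets on which
$(\lambda-T)f(\lambda)=\xi$ has a holomorphic solution, and $\CH_T(B)$ is the
set of vectors whose local spectrum lies in $B$. The letters $C$ and $c$ denote
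positive absolute constants, which may change from line to line.

Our main result, proved in sections 3 and 4, is the following.

\begin{mainthm}\label{main}
Let $T\in\CM$ be a contraction, let $F\subseteq\C$ be compact and non-empty,
and let $0<\eps,\delta\leq1$. Put $\ell=\ell(F,\delta)$ and
$d=C\delta^{-2}D_T(\eps)$.
\begin{itemize}
\item[(i)] There are a projection $p\leq P_T(F)$ with
$\tau(p)\geq\mu_T(F)-d$ and a holomorphic function
$G:\{\lambda:\dist(\lambda,F)>\delta\}\to\CM$ such that
\[
(\lambda-T)G(\lambda)=p,\qquad\|G(\lambda)\|\leq2/\eps.
\]
Moreover, $\CK_T(B)=\overline{\CH_T(B)}$ for every Borel set $B$.
\item[(ii)] Let $F'$ be closed with $\dist(F,F')\geq\delta$. There is a
projection $p\leq P_T(F\cup F')$ with $\tau(p)\geq\mu_T(F\cup F')-d$ such that
every $\xi\in p\CH$ is a sum of vectors $\xi_1\in\CK_T(F)$ and
$\xi_2\in\CK_T(F')$ with
\[
\|\xi_1\|\leq13\,\ell\,\eps^{-1}\|\xi\|.
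\]
\item[(iii)] Let $S\in\CM$ be a contraction, and let $Q\in\CM$ be an
$S$-invariant projection such that the Brown measure of $S|_{Q\CH}$ is
concentrated on $F$. There is a projection $Q_0\leq Q$ with
$\tau(Q-Q_0)\leq d+C\delta^{-2}D_S(\eps)$ and
\[
\|P_T(F_\delta)^\bot Q_0\|\leq26\,\ell\,\eps^{-2}\,\|(T-S)Q\|.
\]
\end{itemize}
\end{mainthm}

Part (iii) is a stable version of the statement that $\CK_T(F)$ is
\emph{largest}, which is the case $S=T$, $\eps,\delta\to0$. With $S=QTQ$ it
applies to projections that are not invariant. The orders $\eps^{-1}$,
$\eps^{-2}$ and $\delta^{-2}D_T(\eps)$ cannot be lowered (cf.\ section~6).

Brown measure is not norm continuous. It turns out that this is the only
obstruction to Lipschitz dependence of the projections, even when the spectrum
has no gaps. Write $m(T)=\int|z|^2\dd\mu_T(z)$, and let $s_t(X)$ denote the
generalized singular numbers of $X$ (cf.\ \cite{FK}).

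\begin{cor}\label{continuity}
Let $S_n,T\in\CM$ be contractions with $\|S_n-T\|\to0$. The following are
equivalent:
\begin{itemize}
\item[(a)] $\liminf m(S_n)\geq m(T)$;
\item[(b)] $\mu_{S_n}\to\mu_T$ weakly;
\item[(c)] $\|P_{S_n}(B)-P_T(B)\|_2\to0$ for every Borel set $B$ with
$\mu_T(\partial B)=0$;
\item[(d)] $s_t\big(P_{S_n}(B)-P_T(B)\big)=O(\|S_n-T\|)$ for every such $B$ and
every $t>0$.
\end{itemize}
\end{cor}

Our second theorem treats all Borel sets at once, and it shows that $D_T$ is
the right quantity for each individual operator. The \emph{departure from
normality} of $A\in\CM$ is $\dep(A)=\|A\|_2^2-m(A)$. It is the squared $2$-norm
of the strictly upper triangular part of $A$ along a flag of the subspaces
$\CK_A(B)$ (cf.\ \cite{DSZ1} and Lemma~\ref{orth}). For $K\geq1$ put
\[
\Lambda_T(K)=\inf\{\dep(hTh^{-1}):h\in\CM\text{ invertible},\
\|h\|\|h^{-1}\|\leq K\}.
\]

\begin{thm}\label{similarity}
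Let $T\in\CM$ be a contraction and $0<\eps\leq1$. Then
\begin{align}
\Lambda_T(R/\eps)&\leq\tfrac2\pi D_T(\eps)+C\exp\big(-c(\log R)^{1/3}\big),
&&(R\geq2),\label{upper}\\
\Lambda_T(K)&\geq\tfrac2\pi D_T(\eps)-C(K\eps)^{1/2},
&&(1\leq K\leq1/\eps).\label{lower}
\end{align}
Moreover, if $A=hTh^{-1}$, then $\CK_A(B)=h\CK_T(B)$, and for all Borel sets
$B_1,B_2$,
\begin{equation}\label{angles}
\dist(B_1,B_2)^2\,\|P_A(B_1)P_A(B_2)\|_2^2\leq4\dep(A).
\end{equation}
\end{thm}

Thus a single change of inner product makes all the spectral subspaces nearly
orthogonal, and the cost is known up to errors that do not depend on $T$ or
$\CM$. For instance, if $D_T(\eps)\sim a(\log\frac1\eps)^{-\alpha}$, then
$\Lambda_T(K)\sim\frac2\pi a(\log K)^{-\alpha}$. We do not know whether the
error term in \eqref{upper} can be replaced by a power of $1/R$.

\medskip

The theorem of Haagerup and Schultz has been extended to commuting families
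\cite{Sc} and to log-integrable operators \cite{DSZ2}. Its case of discs has
been recovered for invertible $T$ from a multiplicative ergodic theorem
\cite{BHL}. It cannot be extended so as to produce invariant projections for
all $T$, by a recent counterexample with $\mu_T=\delta_0$ \cite{O}.

The closest results to ours assume that $T$ is decomposable, a condition
studied in \cite{DNZ} which some operator in every II$_1$-factor violates
\cite[Corollary~9.4]{HS2}. For decomposable $T$, the identity
$\CK_T(B)=\overline{\CH_T(B)}$ is \cite[Proposition~9.2]{HS2}, and Dykema and
Krishnaswamy-Usha proved that disjoint closed sets give subspaces at a
non-zero angle \cite[Theorem~4.2]{DKU}. They also showed that the angle may
vanish for general $T$, so the exceptional subspace in (ii) is needed. The map
$\xi\mapsto\xi_1$ in (ii) comes from the unbounded idempotent constructed by
Schultz \cite{Sc}. The fact that $\Lambda_T(K)\to0$, without a rate, is
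contained in \cite[Corollary~2.4]{HS2}.

Several ideas are borrowed. The regularization $L_{T,\eps}$ is that of
\cite[Section~4]{HS2}, and its role in the convergence of Brown measures is
familiar from random matrix theory (cf.\ \cite{BC}). Section~2 adapts the Schur
complement proof of Szeg\H o's limit theorem, and it uses a scaling symmetry to
count singular values in the spirit of \cite{Wi} and \cite{BT}. Part (iii) is
modelled on the $\sin\Theta$ theorem \cite{DK} and uses Rosenblum's contour
integral. Theorem~\ref{similarity} is akin to the Kreiss matrix theorem. The
similarity in its proof is a norm-balanced realization as in \cite{He}, and
Lemma~\ref{heat} is a diamagnetic inequality (cf.\ \cite{Si}).

\medskip

The paper is arranged as follows. Section~2 contains the basic determinant
inequality. In section~3 it is turned into bounds for local resolvents, and in
section~4 these are integrated along contours. Section~5 contains the proof of
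Theorem~\ref{similarity}, and section~6 the example that shows optimality.

We use the theorem of Haagerup and Schultz as a tool, together with the
following facts from \cite[Section~7]{HS2}. The projection $P_T(B)$ is the
supremum of the $P_T(F)$ over compact $F\subseteq B$. For closed sets,
$P_T(F)\wedge P_T(F')=P_T(F\cap F')$. Finally,
$P_T(B)^\bot=P_{T^*}(\C\setminus B^*)$, where $B^*=\{\bar z:z\in B\}$. From
\cite[Section~2]{HS1} we use that the affiliated operators $X$ with
$\tau(\log^+|X|)<\infty$ form an algebra $\CM^\Delta$ on which $\Delta$ is
multiplicative, that $X^{-1}\in\CM^\Delta$ if $X\in\CM^\Delta$ and
$\Delta(X)>0$, and that determinants and Brown measures of block triangular
operators are computed from the diagonal blocks. We also need the formula
\begin{equation}\label{potential}
\int_\Omega\log|z-\lambda|\dd^2\lambda=\tfrac\pi2|z|^2+c_0,\qquad(|z|\leq3),
\end{equation}
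where $c_0$ is a real constant.

\section{A determinant inequality}

Note that if $\Delta(T-\lambda)>0$, then
\begin{equation}\label{omega}
\omega_T(\lambda,\eps)=\tfrac12\int_0^1
\log\big(1+\eps^2s_t((T-\lambda)^{-1})^2\big)\dd t.
\end{equation}
The main result of this section bounds all Taylor coefficients of the
resolvent simultaneously.

\begin{thm}\label{key}
Let $T\in\CM$, and suppose that $\mu_T$ vanishes on the open disc
$B(\lambda_0,r)$. Let $\bar\omega$ be the mean of $\omega_T(\cdot,\eps)$ over
the boundary circle. For $0<\rho<1$ put
\[
a_k=r^k(\lambda_0-T)^{-k-1},\qquad E_n=\sum_{k=0}^{n-1}\rho^{2k}a_k^*a_k.
\]
Then
\begin{equation}
\tau\Big(\log\frac{1+\eps^2E_n}{1+\rho^2\eps^2E_n}\Big)\leq2\bar\omega,
\qquad(n\geq1).
\end{equation}
\end{thm}

\begin{proof}
Put $U=\lambda_0-T$ and $s=\eps^2$. The mean of $L_T$ over the circle is
$\log\Delta(U)>-\infty$, so $a_k\in\CM^\Delta$. On $M_n(\CM)$ we use the trace
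$\operatorname{Tr}=\tau\otimes\operatorname{Tr}_n$ and the determinant
$\det X=\exp\operatorname{Tr}\log|X|$, with $\det=1$ for $n=0$.

Let $V_n\in M_n(\CM)$ have $U$ on the diagonal, $-r$ just below it, and $0$
elsewhere. Then $\det V_n=\Delta(U)^n$, and $V_n^{-1}$ is the lower triangular
Toeplitz matrix with entries $a_{j-k}$. Let
$J_n=\operatorname{diag}(1,\rho,\dots,\rho^{n-1})$ and
\[
Q_n(s)=V_n^*V_n+sJ_n^2,\qquad\widehat Q_n=V_n^*V_n+s.
\]
These operators are bounded, positive and invertible, and
\begin{equation}\label{detQ}
\det Q_n(s)=\Delta(U)^{2n}\det\big(1+s|J_nV_n^{-1}|^2\big).
\end{equation}
The function $f(x)=\log\frac{1+sx}{1+s\rho^2x}$ is increasing with $f(0)=0$,
and $E_n$ is the upper left entry of $|J_nV_n^{-1}|^2$. Hence
\begin{equation}\label{k1}
\tau(f(E_n))\leq\operatorname{Tr}f(|J_nV_n^{-1}|^2)
=\log\frac{\det Q_n(s)}{\det Q_n(s\rho^2)}.
\end{equation}
Since $J_{n-1}V_{n-1}^{-1}$ is a corner of $J_nV_n^{-1}$, \eqref{detQ} also
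gives
\begin{equation}\label{k2}
\det Q_n(s\rho^2)\geq\Delta(U)^2\det Q_{n-1}(s\rho^2).
\end{equation}

Deleting the first row and column turns $Q_n(s)$ into $Q_{n-1}(s\rho^2)$, and
it turns $\widehat Q_n$ into $\widehat Q_{n-1}$. For a positive invertible
matrix $Q$, the quotient of $\det Q$ by this minor is
$\Delta((Q^{-1})_{00})^{-1}$, where $(Q^{-1})_{00}$ is the upper left entry.
This quotient increases with $Q$. As $Q_n(s)\leq\widehat Q_n$, it follows that
\begin{equation}\label{k3}
\frac{\det Q_n(s)}{\det Q_{n-1}(s\rho^2)}\leq
\frac{\det\widehat Q_n}{\det\widehat Q_{n-1}}.
\end{equation}
Combining \eqref{k1}, \eqref{k2} and \eqref{k3} and summing over $n$, we get
\begin{equation}\label{k4}
\sum_{n=1}^N\tau(f(E_n))\leq\log\det\widehat Q_N-2N\log\Delta(U).
\end{equation}

Let $V$ be the circulant matrix obtained from $V_{N+1}$ by putting $-r$ in the
upper right corner. The leading $N\times N$ corner of $V^*V+s$ dominates
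$\widehat Q_N$, and its Schur complement is at least $s$. Diagonalizing $V$ by
the finite Fourier transform, we obtain
\[
\log\det\widehat Q_N+\log s\leq\log\det(V^*V+s)
=2\sum_{\zeta^{N+1}=1}L_{T,\eps}(\lambda_0-r\zeta).
\]
Now divide \eqref{k4} by $N$ and let $N\to\infty$. Since $L_{T,\eps}$ is
continuous, the upper limit of the right-hand side is at most $2\bar\omega$.
Since $\tau(f(E_n))$ is increasing in $n$, the left-hand side tends to its
supremum.
\end{proof}

\begin{cor}\label{disc}
In the situation of Theorem~\ref{key} there are a projection $p$ with
$\tau(p^\bot)\leq5\bar\omega$ and a holomorphic function
$G:B(\lambda_0,r/4)\to\CM p$ such that $(\lambda-T)G(\lambda)=p$ and
$\|G(\lambda)\|\leq2/\eps$.
\end{cor}

\begin{proof}
Take $\rho=\frac12$. The operators $Y_n=(1+\eps^2E_n)^{-1}$ decrease strongly
to a positive contraction $Y$. Since $f(E_n)=-\log(\frac14+\frac34Y_n)$, we
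have $-\tau(\log(\frac14+\frac34Y))\leq2\bar\omega$. Thus $p=1_{[1/2,1]}(Y)$
satisfies $\tau(p^\bot)\log\frac85\leq2\bar\omega$, whence
$\tau(p^\bot)\leq5\bar\omega$.

From $p\leq2Y_n$ we get $pY_n^{-1}p\leq2p$, that is, $\eps^2pE_np\leq p$ for all
$n$. Hence $\sum_k4^{-k}|a_kp|^2\leq\eps^{-2}$. For $|z|<\frac14$ put
$G(\lambda_0-rz)=\sum_kz^ka_kp$. By the Cauchy--Schwarz inequality the series
converges in norm, and its norm is at most $(4/3)^{1/2}/\eps$. Finally,
$(U-rz)\sum_kz^ka_kp=p$.
\end{proof}

\section{Local resolvents and local spectral subspaces}

Part (i) of the Main Theorem consists of the next proposition, with
$E=P_T(F)$, and of its corollary.

\begin{prop}\label{resolvent}
Let $T\in\CM$ be a contraction, and let $E$ be a projection such that $E$ or
$E^\bot$ is $T$-invariant. Suppose that the Brown measure of
$A=ETE\in E\CM E$ is concentrated on a closed set $F$, and let
$0<\eps,\delta\leq1$. Then there are a projection $p\leq E$ with
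$\tau(E-p)\leq C\delta^{-2}D_T(\eps)$ and a holomorphic function
$G:\{\lambda:\dist(\lambda,F)>\delta\}\to E\CM p$ such that
$(\lambda-A)G(\lambda)=p$ and $\|G(\lambda)\|\leq2/\eps$.
\end{prop}

\begin{proof}
We may assume that $E\neq0$. Let $\omega_A$ be computed in $E\CM E$ with the
normalized trace. If $\Delta(T-\lambda)>0$, then $(A-\lambda E)^{-1}$ is a
diagonal corner of $(T-\lambda)^{-1}$. So by \eqref{omega},
$\tau(E)\omega_A\leq\omega_T$ almost everywhere.

Let $\lambda_j$ be the points of a square lattice of mesh $\delta/10$ which lie
within $\delta/14$ of the set
$\{\lambda:|\lambda|\leq2,\ \dist(\lambda,F)>\delta\}$. The discs
$B(\lambda_j,\delta/8)$ cover this set. The discs $B(\lambda_j,3\delta/4)$ lie
in $\Omega\setminus F$, and their overlap is bounded by an absolute constant.
Choose $r_j\in[\delta/2,3\delta/4]$ so that the mean of $\omega_A(\cdot,\eps)$
over $\partial B(\lambda_j,r_j)$ is at most its mean over the annulus
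$\delta/2\leq|\lambda-\lambda_j|\leq3\delta/4$. Corollary~\ref{disc}, applied
in $E\CM E$, gives projections $p_j\leq E$ and functions $G_j$ on
$B(\lambda_j,\delta/8)$ with
\[
\sum_j\tau(E-p_j)\leq C\delta^{-2}\sum_j\int_{B(\lambda_j,3\delta/4)}
\omega_T(\lambda,\eps)\dd^2\lambda\leq C\delta^{-2}D_T(\eps).
\]
Let $p=E\wedge\bigwedge_jp_j$. For $\lambda\notin F$ the operator $\lambda-A$
has positive determinant, so it is injective on $E\CH$. Hence the functions
$G_j(\lambda)p$ and the function $(\lambda-A)^{-1}p$, $|\lambda|>2$, agree on
overlaps. Together they define $G$.
\end{proof}

\begin{cor}\label{local}
$\CK_T(B)=\overline{\CH_T(B)}$ for every $T\in\CM$ and every Borel set $B$.
\end{cor}

\begin{proof}
We may assume that $\|T\|\leq1$. Let $F\subseteq B$ be compact and let $t>0$.
Apply Proposition~\ref{resolvent} with $E=P_T(F)$, $\delta_k=2^{-k}$ and
$\eps_k$ so small that the resulting projections satisfy
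$\sum_k\tau(E-p_k)<t$. All vectors in the range of $\bigwedge_kp_k$ belong to
$\CH_T(F)$. As $t$ is arbitrary, $\CK_T(F)\subseteq\overline{\CH_T(F)}$. Taking
the supremum over $F$, we get $\CK_T(B)\subseteq\overline{\CH_T(B)}$.

Conversely, let $\xi$ have local spectrum $F\subseteq B$. Since $\lambda-T$ is
injective for almost all $\lambda$, there is a single holomorphic function $f$
on $\C\setminus F$ with $(\lambda-T)f(\lambda)=\xi$. Let
$F'\subseteq\C\setminus F$ be compact, let $\eta\in\CH_{T^*}(F'^*)$, and let
$g$ be the corresponding function for $T^*$ and $\eta$. Outside $F\cup F'$,
\[
\langle f(\lambda),\eta\rangle
=\langle f(\lambda),(\bar\lambda-T^*)g(\bar\lambda)\rangle
=\langle\xi,g(\bar\lambda)\rangle.
\]
The two sides thus define an entire function, which equals
$\langle\xi,\eta\rangle/\lambda+O(|\lambda|^{-2})$ at infinity. Hence
$\xi\perp\eta$. By the first part of the proof, the closed span of these
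vectors $\eta$ contains $\CK_{T^*}(\C\setminus F^*)=\CK_T(F)^\bot$. So
$\xi\in\CK_T(F)\subseteq\CK_T(B)$.
\end{proof}

\section{Transversality and stability of the spectral subspaces}

Let $F$, $\delta$ and $\ell$ be as in the Main Theorem. Take a grid of closed
squares of side $\delta/10$. Let $U$ be the interior of the union of those
squares which meet $\{\lambda:\dist(\lambda,F)\leq\delta/3\}$, and let $\Gamma$
be the positively oriented boundary of $U$. Then
\[
\{\lambda:\dist(\lambda,F)\leq\delta/3\}\subseteq U,\qquad
\overline U\subseteq F_{\delta/2}.
\]
A square of $\overline U$ with an edge in $\Gamma$ lies in
$F_\delta\setminus F$. There are at most $100\ell/\delta$ such squares, so the
length of $\Gamma$ is at most $40\ell$.

\subsection*{Subspaces associated with separated sets.}

\begin{proof}[Proof of Theorem~\ref{main}\,(ii)]
Apply Proposition~\ref{resolvent} to $E=P_T(F\cup F')$, with $\delta/3$ in
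place of $\delta$. The function $G$ is defined near $\Gamma$. Put
\[
x=\frac1{2\pi i}\int_\Gamma G(\zeta)\dd\zeta,\qquad
\widetilde G(\lambda)=\frac1{2\pi i}\int_\Gamma
\frac{G(\zeta)}{\lambda-\zeta}\dd\zeta,\quad(\lambda\notin\Gamma).
\]
Then $\|x\|\leq13\ell/\eps$. Since
$(\lambda-T)G(\zeta)=(\lambda-\zeta)G(\zeta)+p$, the operator
$(\lambda-T)\widetilde G(\lambda)$ equals $x$ for $\lambda\notin\overline U$
and $x-p$ for $\lambda\in U$. By Corollary~\ref{local}, the ranges of $x$ and
$p-x$ lie in $\CK_T(\overline U)$ and $\CK_T(\C\setminus U)$, respectively.
Both ranges also lie in $\CK_T(F\cup F')$, so they lie in $\CK_T(F)$ and
$\CK_T(F')$, respectively. For $\xi\in p\CH$, take $\xi_1=x\xi$ and
$\xi_2=(p-x)\xi$.
\end{proof}

\subsection*{Nearly invariant subspaces.}

\begin{proof}[Proof of Theorem~\ref{main}\,(iii)]
Put $E=P_T(F_\delta)^\bot$, $T_2=ETE=ET$, $A=QSQ=SQ$ and $X=EQ$. Then
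\[
T_2X-XA=E(T-S)Q=:Y.
\]
Proposition~\ref{resolvent} for $S$, $Q$ and $\delta/3$ gives a projection
$p\leq Q$ and a function $G$, holomorphic near $\C\setminus U$, with
$(\lambda-A)G(\lambda)=p$. For large $\lambda$ we have
$G(\lambda)=(\lambda-A)^{-1}p$, so $\frac1{2\pi i}\int_\Gamma G=p$.

The Brown measure of $T_2$ is concentrated on the closed set
$\C\setminus F_\delta$, and $D_{T^*}=D_T$. Applying the proposition to $T^*$
and $E$ and taking adjoints, we get a projection $q\leq E$ and a function
$G_2$, holomorphic near $\overline U$, with $G_2(\lambda)(\lambda-T_2)=q$. In
particular, $\int_\Gamma G_2=0$. On $\Gamma$,
\[
G_2(\lambda)YG(\lambda)
=G_2(\lambda)\big(X(\lambda-A)-(\lambda-T_2)X\big)G(\lambda)
=G_2(\lambda)Xp-qXG(\lambda).
\]
Integration gives
\[
\|qXp\|=\Big\|\frac1{2\pi i}\int_\Gamma
G_2(\lambda)YG(\lambda)\dd\lambda\Big\|\leq26\,\ell\,\eps^{-2}\|Y\|.
\]
Let $Q_0$ be the projection onto $p\CH\cap\ker((E-q)X)$. Then $EQ_0=qXpQ_0$,
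and $\tau(Q-Q_0)\leq\tau(Q-p)+\tau(E-q)\leq
C\delta^{-2}(D_S(\eps)+D_T(\eps))$.
\end{proof}

\subsection*{Continuity.}

\begin{proof}[Proof of Corollary~\ref{continuity}]
The implications (d)$\Rightarrow$(c)$\Rightarrow$(b)$\Rightarrow$(a) are clear.
Assume (a). We have $|L_{S_n,\eps}-L_{T,\eps}|\leq\|S_n-T\|/(2\eps)$, so by
\eqref{potential},
\[
D_{S_n}(\eps)\leq D_T(\eps)+C\|S_n-T\|/\eps+\tfrac\pi2\big(m(T)-m(S_n)\big).
\]
Thus $\limsup D_{S_n}(\eps)\leq D_T(\eps)$, and therefore
$\limsup\int_\Omega|L_{S_n}-L_T|\leq2D_T(\eps)$ for every $\eps$. Letting
$\eps\to0$ and taking Laplacians, we obtain (b).

Now fix $B$ and $t$ as in (d). Choose $\delta\leq1$ such that the closed
$\delta$-neighbourhood of $\partial B$ has $\mu_T$-measure less than $t/8$, and
let $F=\{z:|z|\leq1,\ \dist(z,\C\setminus B)\geq\delta\}$. Then
$F_\delta\subseteq B$, and by (b), $\mu_{S_n}(B\setminus F)<t/8$ for large $n$.
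Put $P=P_T(B)$ and $P_n=P_{S_n}(B)$. Choose $\eps$ so small that the
exceptional trace in Theorem~\ref{main}\,(iii), for $S=S_n$ and
$Q=P_{S_n}(F)$, is less than $t/8$ for large $n$. With
$x=26\ell\eps^{-2}\|S_n-T\|$ we get
\[
\tau\big(1_{(x,\infty)}(|P^\bot P_n|)\big)<t/4.
\]
(If $F$ is empty, this holds with $x=0$.) The operator $|P-P_n|^2$ is the
orthogonal sum of $P_nP^\bot P_n$ and $P_n^\bot PP_n^\bot$, and $PP_nP$ and
$P_nPP_n$ have the same distribution. So for $x<1$,
\[
\tau\big(1_{(x,\infty)}(|P-P_n|)\big)
=2\tau\big(1_{(x,\infty)}(|P^\bot P_n|)\big)+\tau(P)-\tau(P_n).
\]
By (b), $\tau(P_n)\to\tau(P)$. Hence $s_t(P-P_n)\leq x$ for large $n$.
\end{proof}

\section{Orthogonalizing the spectral subspaces}

The purpose of this section is to prove Theorem~\ref{similarity}. The identity
$\CK_{hTh^{-1}}(B)=h\CK_T(B)$ is immediate from Corollary~\ref{local}.

\begin{lemma}\label{orth}
Inequality \eqref{angles} holds for every $A\in\CM$.
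\end{lemma}

\begin{proof}
We may assume that $\delta=\dist(B_1,B_2)>0$. Partition the support of $\mu_A$,
up to a null set, into finitely many Borel sets $Z_j$ of positive measure and
diameter at most $t<\delta/2$, each contained in $B_1$, in $B_2$, or in the
complement of their union. Let $z_j$ be the barycentre of $\mu_A|_{Z_j}$.

Order the sets with those in $B_1$ first. Let $P_j$ be the successive
differences of the projections $P_A(Z_1\cup\dots\cup Z_j)$, and put
$N=\sum z_jP_j$. The trace of an operator is the mean of its Brown measure, so
$\tau(P_jA)=z_j\tau(P_j)$. Hence
\[
\|A-N\|_2^2=\|A\|_2^2-\sum_j|z_j|^2\mu_A(Z_j)\leq\dep(A)+t^2.
\]
An ordering with the sets in $B_2$ first gives $N'=\sum z_kP_k'$ with the same
bound. Finally,
\[
\|N-N'\|_2^2=\sum_{j,k}|z_j-z_k|^2\tau(P_jP_k')
\geq(\delta-2t)^2\tau\big(P_A(B_1)P_A(B_2)\big).
\]
Use the triangle inequality and let $t\to0$.
\end{proof}

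\subsection*{The lower bound.}

\begin{proof}[Proof of \eqref{lower}]
Let $A=hTh^{-1}$ with $\|h\|\|h^{-1}\|\leq K$, and put $\eta=K\eps\leq1$. Then
$L_A=L_T$, and by \eqref{omega}, $L_{T,\eps}\leq L_{A,\eta}$ almost everywhere.
In view of \eqref{potential} it suffices to show that
\begin{equation}\label{weyl}
\int_\Omega L_{A,\eta}\dd^2\lambda\leq\tfrac\pi2\|A\|_2^2+c_0+C\eta^{1/2}.
\end{equation}
Fix $r>0$, put $t=\frac12\eta^{1/2}$, and let $N=\max(1,|A|/((1-t)r))$. Then
$A_1=AN^{-1}$ has norm at most $(1-t)r$. For $\operatorname{Re}\zeta\geq0$
define
\[
u(\zeta)=\frac1{2\pi}\int_0^{2\pi}L_{A_1N^\zeta,\eta}(re^{i\theta})\dd\theta
-\operatorname{Re}\zeta\cdot\tau(\log N).
\]
Consider the holomorphic column $\Phi(\zeta)=(A_1N^\zeta-re^{i\theta},\eta)^{\rm t}$,
and let $\Pi$ be its range projection. Then
\[
\partial\bar\partial\,\tau(\log\Phi^*\Phi)
=\tau\big((\Phi^*\Phi)^{-1}\Phi'^*(1-\Pi)\Phi'\big)\geq0,
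\]
so $u$ is subharmonic. It is bounded above, because $\Phi(\zeta)N^{-\zeta}$ is
bounded on the half-plane.

If $\operatorname{Re}\zeta=0$, then $\|A_1N^\zeta\|\leq(1-t)r$. In this case
$L_{A_1N^\zeta}$ has mean $\log r$ over the circle $|\lambda|=r$, and the
resolvent is bounded there by $1/(tr)$. So \eqref{omega} gives
$u(\zeta)\leq\log r+\eta/(tr)$. By the Phragm\'en--Lindel\"of principle, the
same bound holds for $u(1)$. Therefore
\[
\frac1{2\pi}\int_0^{2\pi}L_{A,\eta}(re^{i\theta})\dd\theta
\leq\tau\big(\log\max(|A|,r)\big)+2t+\frac\eta{tr}.
\]
For every $x\geq0$ one has
$\int_0^32\pi r\log\max(x,r)\dd r\leq\frac\pi2x^2+c_0$, with equality if
$x\leq3$. Integrating against $2\pi r\dd r$ thus gives \eqref{weyl}.
\end{proof}

\subsection*{The upper bound.}

For $0<a\leq1$ and positive invertible $H\in\CM$, put
\[
\Psi_a(H)=\|H^{1/2}TH^{-1/2}\|_2^2+a\,\tau(H+H^{-1}).
\]

\begin{lemma}\label{balanced}
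$\Psi_a$ has a minimizer $H$ with $a/2\leq H\leq2/a$, such that
$A=H^{1/2}TH^{-1/2}$ is a contraction and
\begin{equation}\label{moment}
A^*A+aH^{-1}=AA^*+aH.
\end{equation}
\end{lemma}

\begin{proof}
The geometric mean $X\#Y$ of two positive invertible operators is the positive
solution $Z$ of $ZX^{-1}Z=Y$. It is monotone in both arguments, and
$T^*(X\#Y)T\leq(T^*XT)\#(T^*YT)$ (cf.\ \cite{KA}). The map
\[
\Theta(H)=(TH^{-1}T^*+a)^{-1}\,\#\,(T^*HT+a)
\]
preserves the order. It maps the order interval $[a/2,2/a]$ into itself,
because $(2/a+a)/a\leq4/a^2$, and it is strongly continuous there. So the
iterates of the scalar $2/a$ decrease strongly to a fixed point $H$. The
equation $H(TH^{-1}T^*+a)H=T^*HT+a$ is equivalent to \eqref{moment}.

The conditions $T^*HT\leq H$ and $TH^{-1}T^*\leq H^{-1}$ are equivalent. If $H$
satisfies them, then so do both arguments of the mean, and hence so does
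$\Theta(H)$. Thus they hold for the fixed point, which means that $\|A\|\leq1$.

Finally, for self-adjoint $Z\in\CM$ the function
\[
t\mapsto\Psi_a(H^{1/2}e^{tZ}H^{1/2})
=\tau(e^{-tZ}A^*e^{tZ}A)+a\tau(He^{tZ})+a\tau(H^{-1}e^{-tZ})
\]
is convex, and its derivative at $0$ vanishes by \eqref{moment}. So $H$ is a
minimizer.
\end{proof}

\begin{lemma}\label{heat}
Let $X,Y\in\CM$ be self-adjoint, and put
$W_0(\lambda)=(X-x)^2+(Y-y)^2$ for $\lambda=x+iy$. Then
\[
\int_\C e^{-tW_0(\lambda)}\dd^2\lambda\leq\frac\pi t\cdot1,\qquad(t>0).
\]
Moreover, if $X$ and $Y$ are contractions, then
\begin{equation}\label{GT}
\int_\Omega\tau(\log W_0(\lambda))\dd^2\lambda\geq\pi\tau(X^2+Y^2)+2c_0.
\end{equation}
\end{lemma}

\begin{proof}
We have $e^{-s(X-x)^2}=\mathbb E\,e^{ig(X-x)}$, where $g$ is a centred Gaussian
of variance $2s$. Therefore
\[
\big(e^{-t(X-x)^2/n}e^{-t(Y-y)^2/n}\big)^n
=\mathbb E\big[e^{-i(xg_1+yg_2)}V\big],
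\]
where $g_1,g_2$ are independent centred Gaussians of variance $2t$ and $V$ is a
random unitary which does not depend on $\lambda$. The integral of this
operator against $e^{-\eta|\lambda|^2}\dd^2\lambda$ has norm at most
$\frac\pi\eta\mathbb E\,e^{-(g_1^2+g_2^2)/4\eta}=\pi/(\eta+t)$. Let
$n\to\infty$, using the Lie--Trotter formula, and then let $\eta\to0$.

Let $\nu$ be the probability measure on $\C$ with
$\int f(\operatorname{Re}z)g(\operatorname{Im}z)\dd\nu=\tau(f(X)g(Y))$. The
Golden--Thompson inequality $\tau(e^{H+K})\leq\tau(e^He^K)$ for self-adjoint
$H,K\in\CM$ (cf.\ \cite{Ru}) gives
$\tau(e^{-tW_0(\lambda)})\leq\int e^{-t|z-\lambda|^2}\dd\nu(z)$. Since
$\log s=\int_0^\infty(e^{-t}-e^{-ts})\,t^{-1}\dd t$, it follows that
$\tau(\log W_0(\lambda))\geq2\int\log|z-\lambda|\dd\nu(z)$. Now apply
\eqref{potential}.
\end{proof}

\begin{prop}\label{estimate}
Let $H$ and $A$ be as in Lemma~\ref{balanced}, and put $b=a\tau(H)$. Then
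$b=a\tau(H^{-1})\leq3/2$, and
\[
\dep(A)\leq\tfrac2\pi D_T(a)+Cb\log^2(10/b).
\]
\end{prop}

\begin{proof}
Taking traces in \eqref{moment} gives $b=a\tau(H^{-1})$, and
$2b\leq\Psi_a(H)\leq\Psi_a(1)\leq3$. Put $\beta=(aH)^{1/2}$,
$\gamma=(aH^{-1})^{1/2}$ and $A_\lambda=A-\lambda$. By \eqref{moment},
\[
W:=A_\lambda^*A_\lambda+\gamma^2=A_\lambda A_\lambda^*+\beta^2
\geq\tfrac12(A_\lambda^*A_\lambda+A_\lambda A_\lambda^*)=W_0(\lambda),
\]
where $W_0$ is formed from the real and imaginary parts of $A$. Note that $W$
is invertible. From \eqref{GT} and \eqref{potential} we get
\begin{equation}\label{e1}
\pi\dep(A)\leq\int_\Omega\big(\tau(\log W)-2L_T(\lambda)\big)\dd^2\lambda.
\end{equation}

Fix $\lambda$ with $\Delta(A_\lambda)>0$, and put
$V=(A_\lambda^*)^{-1}\gamma\in\CM^\Delta$. The two expressions for $W$ give
\[
1+VV^*=(A_\lambda^*)^{-1}WA_\lambda^{-1},\qquad V^*WV=\gamma^2+GG^*,
\]
where $G=\gamma A_\lambda^{-1}\beta=a(T-\lambda)^{-1}$. By the first identity,
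the integrand in \eqref{e1} equals $\tau(\log(1+V^*V))$. By the second identity
and \eqref{omega},
\begin{equation}\label{e2}
\tau(\log(1+V^*WV))\leq\tau(\log(1+GG^*))+\tau(\log(1+\gamma^2))
\leq2\omega_T(\lambda,a)+b.
\end{equation}

To compare the two quantities, let $\Pi=V(1+V^*V)^{-1/2}$. This is a
contraction, and
\[
1+V^*WV=(1+V^*V)^{1/2}(1-\Pi^*\Pi+\Pi^*W\Pi)(1+V^*V)^{1/2}.
\]
Since the logarithm is operator concave, the logarithm of the middle factor is
at least $\Pi^*(\log W)\Pi$. For $0<w\leq1$ we have
$-\log W\leq\log\frac1w+\log^+(wW^{-1})$. Hence
\begin{equation}\label{e3}
\tau(\log(1+V^*V))\leq\tau(\log(1+V^*WV))
+\tau(\Pi\Pi^*)\log\tfrac1w+\tau(\log^+(wW^{-1})).
\end{equation}
Now $1-\Pi\Pi^*=(1+VV^*)^{-1}=A_\lambda W^{-1}A_\lambda^*$, so
$\tau(\Pi\Pi^*)=\tau(W^{-1}\gamma^2)$. Splitting the spectrum of $W$ at $w$ and
using $\gamma^2\leq W$ and $W_0\leq W$, we find that
\begin{equation}\label{e4}
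\tau(\Pi\Pi^*)\leq\tau(1_{[0,w)}(W))+2\tau\big(\gamma^2(W_0+w)^{-1}\big).
\end{equation}

It remains to integrate over $\Omega$. We have
$\tau(1_{[0,t)}(W))\leq e\,\tau(e^{-W_0/t})$, so Lemma~\ref{heat} gives
$\int_\Omega\tau(1_{[0,t)}(W))\dd^2\lambda\leq e\pi t$. Integrating this
against $t^{-1}\dd t$ over $(0,w)$, we get
\[
\int_\Omega\tau(\log^+(wW^{-1}))\dd^2\lambda\leq e\pi w.
\]
Lemma~\ref{heat} also gives the operator inequality
\[
\int_\Omega(W_0+w)^{-1}\dd^2\lambda
\leq9\pi+\pi\int_1^\infty e^{-tw}\frac{\mathrm dt}t\leq C\log\frac ew.
\]
Inserting these bounds in \eqref{e1}--\eqref{e4}, we arrive at
\[
\pi\dep(A)\leq2D_T(a)+Cb\log^2\frac ew+Cw\log\frac ew.
\]
Take $w=\min(b,1)$.
\end{proof}

\begin{proof}[Proof of \eqref{upper}]
For $k\geq0$, let $H_k$, $A_k$ and $b_k$ correspond to $a_k=2^{-k}\eps$, and
put
\[
x_k=\Psi_{a_k}(H_k)-m(T)-\tfrac2\pi D_T(\eps)
=\dep(A_k)+2b_k-\tfrac2\pi D_T(\eps).
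\]
Then $x_0\leq3$. Since $D_T(a_k)\leq D_T(\eps)$, Proposition~\ref{estimate}
gives $x_k\leq Cb_k\log^2(10/b_k)$. Testing $\Psi_{a_{k+1}}$ on $H_k$ gives
$x_{k+1}\leq x_k-b_k$.

Suppose that $x_k>0$. The first of these bounds implies $b_k\geq cx_k^2$, and
then $b_k\geq cx_k/\log^2(10/x_k)$. So, as long as the $x_k$ are positive, the
numbers $y_k=\log(10/x_k)$ satisfy $y_{k+1}\geq y_k+c/y_k^2$, and thus
$y_k^3\geq ck$. As $(x_k)$ is decreasing, $x_k\leq10\exp(-ck^{1/3})$ for all
$k$.

The condition number of $H_k^{1/2}$ is at most $2^{k+1}/\eps$, and
$\dep(A_k)\leq\frac2\pi D_T(\eps)+x_k$. Take $k=\lfloor\log_2R\rfloor-1$.
\end{proof}

\section{Optimality of the estimates}

A single family of matrices shows that the orders in the Main Theorem are
correct. It may be placed in any II$_1$-factor by means of a unital embedding.

\begin{example}
Fix $0<\delta\leq\frac18$ and $\theta>0$. Let $n$ be large, and put
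$\kappa=2^{-n}$ and $\eps=\theta\delta\kappa$. Define $Z$ on $\C^n$ by
$Ze_k=e_{k+1}$ for $k<n$ and $Ze_n=\kappa e_1$. Extend it to an operator $Z_1$
on $\C^{n+1}$ by $Z_1e_{n+1}=e_1$. Let $E:\C^{n+1}\to\C^n$ map $e_n$ to $e_1$
and the other basis vectors to $0$. Consider the contractions
\[
T=4\delta\begin{pmatrix}Z/2&0\\0&Z_1\end{pmatrix},\qquad
S=4\delta\begin{pmatrix}Z/2&\kappa^2E\\0&Z_1\end{pmatrix}
\]
in $M_{2n+1}(\C)$. Their spectra lie in
$\Sigma=\{z:|z|\in\{0,\delta,2\delta\}\}$.

The matrix $2Z$ is similar to a unitary by a diagonal matrix of condition
number at most $2^n$. Inverting the triangular block matrices, we see that the
resolvents of $T$ and $S$ are bounded by $C2^n/\dist(\lambda,\Sigma)$ for
$|\lambda|\leq8\delta$. For $|\lambda|\geq8\delta$ they are bounded by
$C/|\lambda|$. Both matrices differ from a normal matrix $N$ by rank at most
two, and $D_N(\eps)\leq C\eps$. Apply \eqref{omega}, and bound the two largest
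singular values by means of $\log(1+x)\leq2\min(x,x^{1/2})$. For large $n$ this
gives
\begin{equation}\label{exD}
\delta^{-2}\big(D_T(\eps)+D_S(\eps)\big)
\leq C\theta^{1/2}/n+C\eps/\delta^2\leq C\theta^{1/2}/n.
\end{equation}

For part (ii), take $F=\{0\}$ and $F'=\{z:|z|=2\delta\}$, so that
$\ell=\pi\delta$. Inside the second summand, $\CK_T(F)$ is spanned by
$e_n-\kappa e_{n+1}$, and $\CK_T(F')$ is spanned by $e_1,\dots,e_n$. So the
unit vector $\xi=e_{n+1}$ has
\begin{equation}\label{ex2}
\|\xi_1\|\geq\kappa^{-1}=\frac\theta\pi\,\ell\,\eps^{-1}.
\end{equation}

For part (iii), take $F=\{0\}\cup\{z:|z|=2\delta\}$, so that $\ell=9\pi\delta$,
and let $Q=P_S(F)$. The range of $P_T(F_\delta)$ is the second summand. Define
$X:\C^{n+1}\to\C^n$ by $Xe_k=2^{1-k}e_k$ for $k\leq n$ and
$Xe_{n+1}=2\kappa^{-1}e_n$. Then $(Z/2)X-XZ_1=-\kappa(1-\kappa)E$. Hence $Q\CH$
is the graph of $\kappa(1-\kappa)^{-1}X$, an operator of norm at least $2$.
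Since $\|T-S\|=4\delta\kappa^2$,
\begin{equation}\label{ex3}
\|P_T(F_\delta)^\bot Q\|\geq\frac12
\geq\frac{\theta^2}{72\pi}\,\ell\,\eps^{-2}\|(T-S)Q\|.
\end{equation}

Both \eqref{ex2} and \eqref{ex3} are attained on subspaces of dimension
$1/(2n+1)$. If $\theta$ is a sufficiently small constant, then by \eqref{exD}
this exceeds the exceptional dimension allowed in the Main Theorem. Letting
$n\to\infty$, we conclude that the factors $\eps^{-1}$ in (ii) and $\eps^{-2}$
in (iii) cannot be replaced by $o(\eps^{-1})$ and $o(\eps^{-2})$.

If instead $\theta$ is a large constant, then the bounds in (ii) and (iii) fail
on these subspaces, however large the constants $13$ and $26$ are made. By
\eqref{exD}, their dimension is at least
$c\theta^{-1/2}\delta^{-2}(D_T(\eps)+D_S(\eps))$. So the exceptional dimension
has the right order too, for every $\delta\leq\frac18$. Since (ii) was deduced
from (i) with no loss in these orders, (i) is optimal in the same sense.
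\end{example}

\end{document}
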